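\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}\newcommand{\fq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}\newcommand{\fm}{\mathfrak m}
\newcommand{\fl}{\mathfrak l}\newcommand{\fh}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}\newcommand{\fz}{\mathfrak z}
\newcommand{\so}{\mathfrak{so}}\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}\newcommand{\V}{\mathcal V}
\DeclareMathOperator{\Cov}{Cov}\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\pr}{pr}

\title{Casimir operators in type $E$ and covariants of binary forms}
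\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The symmetric invariants of the centralizer of a minimal nilpotent element of $E_8$ do not form a polynomial ring, contrary to conjectures of Premet and Joseph. The same holds for four $\mathbb Z_2$-contractions of type $E$, contrary to a conjecture of Panyushev. We determine all five algebras. The first is the algebra of joint covariants of a binary cubic and a binary quartic, and so needs exactly $63$ generators. The other four come from a quadratic and a cubic, or from a quadratic and two linear forms, and need $15$, $16$, $17$ and $10$ generators. We also show that none of the five quotient maps is equidimensional.
\end{abstract}
\maketitle

\section{Introduction}

In this paper we compute the algebra $I(\fq)=S(\fq)^\fq$ of symmetric invariants for five non-reductive complex Lie algebras $\fq$ attached to type $E$. By Duflo's theorem \cite{D}, this algebra is isomorphic to the centre of $U(\fq)$. Each of the five is an exception in a family for which $I(\fq)$ is otherwise a polynomial ring.

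In Theorem A we consider the $\mathbb Z_2$-contraction $\fq=\fk\ltimes\fp$ of a simple Lie algebra $\fg=\fk\oplus\fp$ with an involution. This is the complexified Lie algebra of a Cartan motion group. Panyushev \cite[Conjecture 0.1]{P} conjectured that $I(\fq)$ is polynomial and that $\fq^*\to\operatorname{Spec}I(\fq)$ is equidimensional. Polynomiality holds, with known generators, whenever the restriction $\C[\fg]^\fg\to\C[\fp]^\fk$ is onto \cite{P,Y2,Y3}. By Helgason \cite{H2} this leaves four pairs, and for these Yakimova \cite{Y3} proved that $I(\fq)$ is not polynomial. We determine $I(\fq)$ for these four pairs, which completes the description for all involutions.

In Theorem B we consider the centralizer $\fg_e$ of a minimal nilpotent element. Outside type $E_8$ the algebra $I(\fg_e)$ is polynomial \cite{PPY}. In type $E_8$ it is not, and this is Yakimova's counterexample \cite{Y1} to Premet's conjecture on centralizers and Joseph's conjecture on parabolic subalgebras. We determine this algebra as well.

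To state the results, write $\Cov(n_1,\dots,n_k)$ for the algebra of joint covariants of binary forms of degrees $n_1,\dots,n_k$.

\begin{thmA}
For the four exceptional pairs, $I(\fk\ltimes\fp)$ is as follows.
\begin{center}
\begin{tabular}{c|c|c}
$(\fg,\fk)$ & $I(\fk\ltimes\fp)$ & minimal number of generators\\ \hline
$(E_6,F_4)$ & $\Cov(2,3)$ & $15$\\
$(E_7,E_6\oplus\C)$ & $\Cov(2,3)\otimes\C[\omega_2]$ & $16$\\
$(E_8,E_7\oplus\fsl_2)$ & $\Cov(2,3)\otimes\C[\omega_2,\omega_6]$ & $17$\\
$(E_6,\so_{10}\oplus\C)$ & $\Cov(1,1,2)$ & $10$
\end{tabular}
\end{center}
Here $\omega_d$ is a basic invariant of degree $d$ in $\C[\fp]^\fk$.
\end{thmA}

\begin{thmB}
Let $e$ be a minimal nilpotent element of $\fg=E_8$. Then $I(\fg_e)\cong\Cov(3,4)$. The same algebra is the Poisson semicentre of the Heisenberg parabolic subalgebra of $E_8$. It is minimally generated by $63$ elements.
\end{thmB}

\begin{thmC}
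The common zero set in $\fq^*$ of the homogeneous invariants of positive degree has codimension at most $\operatorname{rk}\fg-2$ for the algebras of Theorem A, and at most $5$ for the algebra of Theorem B. Hence in all five cases $\fq^*\to\operatorname{Spec}I(\fq)$ is not equidimensional.
\end{thmC}

Thus the second assertion of Panyushev's conjecture also fails for the four pairs. The numbers of generators are read off from known results on binary forms: see \cite{GY} for $\Cov(2,3)$ and $\Cov(1,1,2)$, and \cite{BP} for $\Cov(3,4)$.

The closest earlier results are the non-polynomiality theorems of \cite{Y1,Y3}. We know of no earlier description of any of the five algebras. Several tools are borrowed. Describing a restriction map by rank one conditions is a familiar method, see for example \cite{KNV}. The reduction from $\fg_e$ to $E_7$ comes from \cite{PPY,Y1}. The triality invariant cubic \eqref{cubic} is, in other variables, the four-flavour curve of Seiberg and Witten \cite{SW}.

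Section 2 collects preliminaries. In Section 3 we prove a restriction theorem valid for every $\mathbb Z_2$-contraction, and in Section 4 we evaluate it case by case to obtain Theorem A. Sections 5 and 6 prove Theorems B and C. The appendix lists root data and generators.

\section{Preliminaries}

\subsection{Binary forms}
Let $V_n$ be the space of polynomials $p(u)=p_0u^n+p_1u^{n-1}+\dots+p_n$. The group $U=\C$ acts on it by translating $u$. Taking the leading coefficient of a covariant gives the classical identification
\[\Cov(n_1,\dots,n_k)=\C[V_{n_1}\oplus\dots\oplus V_{n_k}]^U .\]
The coefficient $p_j$ has $SL_2$-weight $n-2j$. Every monomial of a $U$-invariant has non-negative weight.

\subsection{Symmetric pairs}\label{pairs}
Let $\fg=\fk\oplus\fp$ be semisimple, and let $K$ be the connected subgroup of the adjoint group $G$ with Lie algebra $\fk$. Let $\fa\subset\fp$ be a Cartan subspace and $\fm$ its centralizer in $\fk$. The little Weyl group $W$ is generated by the reflections $r_\alpha$ in the restricted roots.

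We use the following results of \cite{KR}. Restriction gives $\C[\fp]^K\cong\C[\fa]^W$. The resulting map $\pi:\fp\to\fa/W$ is flat, and its zero fibre is reduced. The semisimple part $x_s$ of $x\in\fp$ is conjugate into $\fa$, and $\pi(x)=\pi(x_s)$.

Put $H=\C[\fm]^\fm$. The group $Z_G(\fa)$ is connected, with Lie algebra $\fm\oplus\fa$. So $Z_K(\fa)$ acts trivially on $H$, and $W$ acts on $H$.

The Killing form identifies the dual of $\fq=\fk\ltimes\fp$ with $\fk\oplus\fp$. Then $I(\fq)$ consists of the $K$-invariant polynomials $F$ with
\[F(\xi+[v,x],x)=F(\xi,x)\qquad(\xi\in\fk,\ v,x\in\fp).\]

\subsection{Triality}
Let $t_1,\dots,t_4$ be the standard coordinates on a Cartan subalgebra of $\so_8$. Let $s_j$ be the elementary symmetric functions of the $t_i^2$, and put $P=t_1t_2t_3t_4$ and $Q=s_1^2-4s_2$. Define
\[T_1=-\tfrac16Q,\quad T_2=\tfrac1{12}Q-2P,\quad T_3=\tfrac1{12}Q+2P,\quad
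\Theta=s_3-\tfrac16s_1s_2+\tfrac5{216}s_1^3 .\]
The invariants of $\so_8$ are freely generated by $s_1,\Theta,T_2,T_3$, and $T_1+T_2+T_3=0$.

\begin{lemma}\label{triality}
The group $\operatorname{Out}(\so_8)=S_3$ fixes $s_1,\Theta$ and permutes $T_1,T_2,T_3$.
\end{lemma}
\begin{proof}
The group is generated by $t_4\mapsto-t_4$, which exchanges $T_2$ and $T_3$, and by the reflection in $t_1+t_2+t_3+t_4$. The products of the forms $t_1\pm t_2\pm t_3\pm t_4$ with an even and an odd number of minus signs are $Q+8P$ and $Q-8P$ respectively. So the reflection negates $Q+8P$ and sends $16P$ to $-(Q-8P)$. Hence it exchanges $T_1$ and $T_3$. Finally, $s_1$ is invariant, and so is the sum of the sixth powers of the positive roots, which equals $6s_1^3+12s_1s_2-72s_3$.
\end{proof}

\subsection{Gluing}
Let $B$ be a polynomial ring in two variables, and let $b_1,b_2,b_3\in B$ have the origin as their only common zero. Let $H$ be a polynomial ring. For $i=1,2,3$ let $R_i\subset B\otimes H$ be generated over $B$ by elements $d_i^{m_j}h_j$. Here $d_i\in B$ is coprime to $b_i$, while the free generators $h_j$ of $H$ and the exponents $m_j\ge0$ may depend on $i$.

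\begin{lemma}\label{glue}
Let $A$ be the common kernel of some $B$-linear derivations of a polynomial ring over $B$. Let $\Phi:A\to\operatorname{Frac}(B)\otimes H$ be an injective $B$-algebra map with $\Phi(A)[b_i^{-1}]=R_i[b_i^{-1}]$ for all $i$. Then $\Phi(A)=R_1\cap R_2\cap R_3$.
\end{lemma}
\begin{proof}
Since $B=\bigcap B[b_i^{-1}]$, we have $A=\bigcap A[b_i^{-1}]$. Hence $\Phi(A)=\bigcap R_i[b_i^{-1}]$, and this lies in $B\otimes H$. An element of $B\otimes H$ lies in $R_i$ exactly when its coefficient at each monomial in the $h_j$ is divisible by the corresponding power of $d_i$. As $b_i$ and $d_i$ are coprime, $R_i[b_i^{-1}]\cap(B\otimes H)=R_i$.
\end{proof}

\section{The image of the restriction map}

Restriction to $\fm\oplus\fa$ defines a map $\res:I(\fq)\to(\C[\fa]\otimes H)^W$. For a restricted root $\alpha$, let $\fl_\alpha=\fk_\alpha\oplus\fp_\alpha$ be the centralizer of $\ker\alpha$. It has the same $\fa$ and $\fm$ as $\fg$. Let $I_\alpha$ be the restriction of $I(\fk_\alpha\ltimes\fp_\alpha)$ to $\fm\oplus\fa$, and put $R_\alpha=\C[\fa]\cdot I_\alpha$. The algebra $I_\alpha$ is fixed pointwise by $r_\alpha$ and contains $\C[\fa]^{r_\alpha}$. Averaging over $r_\alpha$ gives $I_\alpha=R_\alpha^{r_\alpha}$.

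\begin{proposition}\label{restriction}
The map $\res$ is injective, and its image is $\bigcap_\alpha I_\alpha=\big(\bigcap_\alpha R_\alpha\big)^W$.
\end{proposition}
\begin{proof}
Let $\fa^\circ$ be the complement of the root hyperplanes. The open set $\fp^\circ=\pi^{-1}(\fa^\circ/W)$ is isomorphic to $K\times^{N_K(\fa)}\fa^\circ$. So $f\in(\C[\fa]\otimes H)^W$ defines a regular function $F_f$ on $\fk\times\fp^\circ$ by
\[F_f(g\xi,gh)=f(h,\pr_\fm\xi)\qquad(g\in K,\ \xi\in\fk,\ h\in\fa^\circ).\]
For $h\in\fa^\circ$, the space $[\fp,h]$ is the orthogonal complement of $\fm$ in $\fk$. Hence $F_f$ is $\fq$-invariant, and every $F\in I(\fq)$ equals $F_{\res F}$. This proves injectivity. An invariant of $\fq$ restricts to an invariant of $\fk_\alpha\ltimes\fp_\alpha$, so the image lies in every $I_\alpha$.

Conversely let $f\in\bigcap I_\alpha$. Then $f$ is $W$-invariant, and we must show that $F_f$ has no poles. Fix $\alpha$, and let $F_\alpha\in I(\fk_\alpha\ltimes\fp_\alpha)$ restrict to $f$. Let $\fp'_\alpha$ be the set of $y\in\fp_\alpha$ for which $\operatorname{ad}y$ is invertible on $\fl_\alpha^\perp$. The map
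\[\varphi:K\times\fk\times\fp_\alpha'\to\fk\times\fp,\qquad(g,\xi,y)\mapsto(g\xi,gy)\]
is smooth. We have $F_f\circ\varphi=F_\alpha(\pr_{\fk_\alpha}\xi,y)$, because this holds for $y\in\fa^\circ$ and both sides are invariant under $\fk_\alpha$. Thus $F_f$ is regular on the image of $\varphi$.

This image contains all $(\xi,x)$ for which $x_s$ is conjugate to a point of $\ker\alpha$ lying on no other root hyperplane. So the poles of $F_f$ lie over a subset of $\fa/W$ of codimension at least two. Since $\pi$ is flat, there are none.
\end{proof}

Write $\fl_\alpha=\fl'\oplus\fz$, where $\fl'$ is the ideal generated by $\fg_{\pm\alpha}$ and $\fz$ is its centralizer in $\fl_\alpha$. Put $H'=\C[\fz\cap\fk]^{\fz\cap\fk}\subset H$.

\begin{lemma}\label{rankone}
\begin{enumerate}
\item Suppose $(\fl',\fl'\cap\fk)=(\so_{2j+2},\so_{2j+1})$. Let $\pm t_1,\dots,\pm t_j$ be the weights of $\fm\cap\fl'=\so_{2j}$ on $\fg_\alpha$, let $s_i$ be the elementary symmetric functions of their squares, and let $P=t_1\cdots t_j$. Then $R_\alpha$ is generated over $\C[\fa]\otimes H'$ by
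\[\alpha^2s_1,\ \dots,\ \alpha^2s_{j-1},\ \alpha P.\]
The reflection $r_\alpha$ fixes $H'$ and the $s_i$, and negates $P$.
\item Suppose $(\fl',\fl'\cap\fk)=(\fsl_{n+1},\gl_n)$. Under a suitable equivariant linear identification $\fm\cap\fl'\cong\gl_{n-1}$, the algebra $R_\alpha$ is generated over $\C[\fa]\otimes H'$ by the coefficients of $\alpha^2\det(\tau-\eta)$, where $\eta\in\gl_{n-1}$. The reflection $r_\alpha$ acts trivially on $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $\fl_\alpha=\fl'$. We use \cite[Theorems 1.2 and 3.3]{P}: if $l=\operatorname{rk}\fl'$ algebraically independent homogeneous invariants of the contraction have degree sum $(\dim\fl'+l)/2$, then they generate all invariants.

In (1), $\xi\in\Lambda^2\C^{2j+1}$ and $x\in\C^{2j+1}$, and the abelian ideal acts by $\xi\mapsto\xi+x\wedge v$. The functions $(x\wedge\xi^i,x\wedge\xi^i)$ for $0\le i<j$, and $x\wedge\xi^j$, are invariant. Up to scalars they restrict to $\alpha^2,\alpha^2s_1,\dots,\alpha^2s_{j-1},\alpha P$.

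In (2), $\xi\in\gl_n$ and $x=(v,w)$ consists of a column and a row. The abelian ideal acts by $\xi\mapsto\xi+vw'+v'w$. The coefficients of $\det\left(\begin{smallmatrix}\tau-\xi&v\\w&0\end{smallmatrix}\right)$ are invariant. They restrict to the coefficients of a multiple of $\alpha^2\det(\tau-\eta)$, where $\eta$ is the upper left block of $\xi$.

In both cases the restrictions are algebraically independent, and the degrees are those of the basic invariants of $\fl'$. So the criterion applies. The action of $r_\alpha$ follows from the invariance of the generators.
\end{proof}

\section{The four exceptional pairs}

The root data used in this section are listed in Section \ref{data}.

\subsection{Cases $(E_6,F_4)$, $(E_7,E_6\oplus\C)$ and $(E_8,E_7\oplus\fsl_2)$}

Here $\fm=\so_8$, and $W$ acts on $H$ through $\operatorname{Out}(\fm)=S_3$. We apply Lemma \ref{rankone}. If $\alpha$ has multiplicity $1$, then $r_\alpha$ acts trivially on $H$ and $R_\alpha=\C[\fa]\otimes H$. If $\alpha$ has multiplicity $8$, then $r_\alpha$ acts as the transposition that preserves the $\fm$-module $\fg_\alpha$. We say that $\alpha$ has \emph{class} $i$ if this transposition fixes $T_i$.

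The two simple roots of multiplicity $8$ have different classes, so $W\to S_3$ is onto. The subgroup $W_0$ generated by the reflections in roots of multiplicity $1$ has index $6$, so it is the kernel. Moreover
\[\C[\fa]^{W_0}=B\otimes C,\qquad B=\C[y_1,y_2,y_3]/(y_1+y_2+y_3),\]
where $S_3$ permutes the $y_i$ and fixes $C$. In standard coordinates $\varepsilon_i$ on $\fa$:
\begin{itemize}
\item for $A_2$, $y_i=\varepsilon_i$ and $C=\C$;
\item for $C_3$, $y_i=\varepsilon_i^2-\omega_2/3$ and $C=\C[\omega_2]$, with $\omega_2=\sum\varepsilon_i^2$;
\item for $F_4$, $W_0=W(D_4)$, and Lemma \ref{triality} gives $y_i=T_i(\varepsilon)$ and $C=\C[\omega_2,\omega_6]$, with $\omega_2=s_1(\varepsilon)$ and $\omega_6=\Theta(\varepsilon)$.
\end{itemize}
Renumber the $y_i$ so that $W$ permutes them as it permutes the $T_i\in H$. Put
\[D_1=y_2-y_3,\quad D_2=y_3-y_1,\quad D_3=y_1-y_2,\quad\Delta=D_1D_2D_3.\]
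In all three cases $D_i$ is, up to a scalar, the product of the positive roots of class $i$. Let
\[R_1=B[D_1^2s_1,\ D_1^2s_2,\ D_1^2s_3,\ D_1P],\]
and let $R_2,R_3$ be its images under $S_3$. Comparing coefficients of monomials in $s_1,s_2,s_3,P$, we see that the $W_0$-invariants in the intersection of the $R_\alpha$ of class $i$ form $R_i\otimes C$. Proposition \ref{restriction} now gives
\begin{equation}\label{inter}
I(\fq)\cong(R_1\cap R_2\cap R_3)^{S_3}\otimes C .
\end{equation}

Let $\V$ be the affine space of polynomials
\[x^3+p_0xu^2+q_0u^3+(\text{terms of degree}\le2\text{ in }x,u).\]
The group $\C^2$ acts on it by translating $(x,u)$. A unique translation of $x$ brings such a polynomial to the form $x^3+p(u)x+q(u)$ with $p\in V_2$ and $q\in V_3$. Hence $\C[\V]^{\C^2}=\Cov(2,3)$.

Consider the following element of $\V$ with coefficients in $B\otimes H$:
\begin{equation}\label{cubic}
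f=\prod_i(x-y_iu)+\frac{s_1}{12}\sum_iD_i^2(x-y_iu)^2+\frac\Delta4\sum_iT_iD_i(x-y_iu)+\frac{\Delta^2\Theta}4 .
\end{equation}
By Lemma \ref{triality} its coefficients are $S_3$-invariant. Its cubic part identifies $\C[p_0,q_0]$ with $B^{S_3}$, over which $B$ is free. Put $A=B\otimes_{B^{S_3}}\Cov(2,3)$. Evaluation at $f$ is an $S_3$-equivariant map $\Phi:A\to B\otimes H$.

\begin{proposition}\label{D4}
The map $\Phi$ is an isomorphism onto $R_1\cap R_2\cap R_3$.
\end{proposition}
\begin{proof}
Put $z_i=D_i(x-y_iu)/\Delta$, so that $z_1+z_2+z_3=0$. Let
\[z=z_1=\frac{x-y_1u}{D_2D_3},\qquad w=\Delta(z_2-z_3)=D_2(x-y_2u)-D_3(x-y_3u).\]
These forms have coefficients in $B_1=B[(D_2D_3)^{-1}]$, and their determinant is $2$. So they are coordinates on the plane over $B_1$. In these coordinates
\[4\prod(x-y_iu)=\Delta^2z^3-zw^2.\]
The translation $(z,w)\mapsto(z+a,w+b)$ adds $3a\Delta^2z^2-aw^2-2bzw$ to the quadratic part of a polynomial with this cubic part. So over $B_1$ a unique translation removes the terms $w^2$ and $zw$. It follows that $A[(D_2D_3)^{-1}]$ is the polynomial ring over $B_1$ on the coefficients of $z^2,z,1,w$ in this normal form.

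We now compute the normal form of $f$. With $v=w/\Delta$,
\begin{align*}
4f/\Delta^2&=4z_1z_2z_3+\tfrac13s_1\textstyle\sum z_i^2+\sum T_iz_i+\Theta\\
&=z^3-zv^2+\tfrac16s_1(3z^2+v^2)-\tfrac14Qz-2Pv+\Theta .
\end{align*}
Replacing $z$ by $z+s_1/6$ turns this into $z^3-zv^2+s_1z^2+s_2z+s_3-2Pv$. So the normal form of $4f$ is
\[\Delta^2z^3-zw^2+\Delta^2s_1z^2+\Delta^2s_2z+\Delta^2s_3-2\Delta Pw .\]
Its last four coefficients freely generate $R_1[(D_2D_3)^{-1}]$ over $B_1$. Hence $\Phi$ is injective and $\Phi(A)[(D_2D_3)^{-1}]=R_1[(D_2D_3)^{-1}]$. By equivariance the corresponding statements hold for $R_2$ and $R_3$. Apply Lemma \ref{glue} with $d_i=D_i$ and $b_i=\Delta/D_i$.
\end{proof}

Since $A^{S_3}=\Cov(2,3)$, formula \eqref{inter} proves Theorem A in these three cases.

\subsection{Case $(E_6,\so_{10}\oplus\C)$}

The root system is $BC_2$, with simple roots $\varepsilon_2$ and $\varepsilon_1-\varepsilon_2$. Lemma \ref{rankone}(2) for $\varepsilon_2$ identifies $\fm$ with $\gl_4$. Write
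\[\det(\tau-\eta)=\chi(\tau-\zeta),\qquad\zeta=\tfrac14\operatorname{tr}\eta,\qquad\chi(\tau)=\tau^4+k_2\tau^2+k_3\tau+k_4 .\]
Then $H=\C[\zeta,k_2,k_3,k_4]$, and the sign changes of $\varepsilon_1,\varepsilon_2$ act trivially on $H$.

For $\varepsilon_1-\varepsilon_2$ we use Lemma \ref{rankone}(1), with $j=3$ and $H'=\C[\zeta]$. The $t_i$ are sums of two roots of $\chi$, and the cubic resolvent of $\chi$ is
\[\textstyle\prod(z-t_i^2)=z^3+2k_2z^2+(k_2^2-4k_4)z-k_3^2.\]
So $s_1,s_2,P$ are multiples of $k_2$, $k_2^2-4k_4$, $k_3$. The reflection $\sigma=r_{\varepsilon_1-\varepsilon_2}$ therefore fixes $\zeta$ and sends $\chi(\tau)$ to $\chi(-\tau)$.

Put $X=\varepsilon_1^2$, $Y=\varepsilon_2^2$, $D=X-Y$, $m=X+Y$ and $B=\C[X,Y]$. Taking invariants under the sign changes in Proposition \ref{restriction} gives $I(\fq)\cong(R_X\cap R_Y\cap R_D)^\sigma$, where
\begin{gather*}
R_Y=B[\text{coefficients of }Y\chi(\tau-\zeta)],\qquad R_X=\sigma R_Y,\\
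R_D=B[\zeta,\ D^2k_2,\ Dk_3,\ D^2(k_2^2-4k_4)].
\end{gather*}

Identify $V_1\oplus V_1\oplus V_2$ with the space of polynomials
\[x^4+(a_0u+a_1)x^2+(b_0u+b_1)x+(c_0u^2+c_1u+c_2)=c_0u^2+L(x)u+N(x).\]
Identify $\C[a_0,c_0]$ with $B^\sigma$ by $a_0=2m$ and $c_0=D^2$, and put $A=B\otimes_{B^\sigma}\Cov(1,1,2)$. The coefficients of
\[\delta(x)=L^2-4D^2N=16XYx^4+4mb_0x^3+\delta_2x^2+\delta_1x+\delta_0\]
lie in $A$. Where $D\ne0$, the equation $c_1=0$ is a slice for $U$. This shows that $A[D^{-1}]$ is freely generated over $B[D^{-1}]$ by $b_0,\delta_2,\delta_1,\delta_0$. Define $\Phi:A[D^{-1}]\to B[D^{-1}]\otimes H$ by
\begin{equation}\label{quartic}
b_0\mapsto-16XY\zeta,\qquad\delta(x)\mapsto16XYD^4\,\chi\Big(\frac{x-m\zeta}D\Big).
\end{equation}
The coefficients of $x^4$ and $x^3$ match, so $\Phi$ is well defined. It is injective and $\sigma$-equivariant.

\begin{proposition}
We have $\Phi(A)=R_X\cap R_Y\cap R_D$.
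\end{proposition}
\begin{proof}
We apply Lemma \ref{glue} to the localizations at $XD$, $YD$ and $XYm$.

After inverting $XD$, the image is generated by $Y\zeta$ and the coefficients of $Y\chi(\tau-m\zeta/D)$. As $m/D=1+2Y/D$, this polynomial is obtained from $Y\chi(\tau-\zeta)$ by shifting $\tau$ by $-2Y\zeta/D$. Since $Y\zeta$ also lies in $R_Y$, the image is $R_Y[(XD)^{-1}]$. Applying $\sigma$ settles the localization at $YD$.

Now invert $XYm$, and write $\zeta$ also for $-b_0/(16XY)$. After replacing $x$ by $x+m\zeta$,
\[L=2mx^2+4D^2\zeta x+L_0,\qquad N=x^4+4m\zeta x^3+N_2x^2+N_1x+N_0,\]
and $\zeta,L_0,N_2,N_1,N_0$ are coordinates over $B[(XYm)^{-1}]$. Translation of $u$ by $s$ adds $2ms$ to $N_2$. So $N_2=4D^2\zeta^2$ is a slice, and the invariants are freely generated by the functions $\zeta,L_0,N_1,N_0$ on it.

We suppress $\Phi$ and compare coefficients in
\[L^2-4D^2N=16XY(x^4+D^2k_2x^2+D^3k_3x+D^4k_4).\]
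Using $m^2-4XY=D^2$, we obtain
\begin{gather*}
mL_0=4XY\cdot D^2k_2,\qquad2\zeta L_0-N_1=4XY\cdot Dk_3,\\
L_0^2+16XYN_0=16X^2Y^2\cdot D^2(k_2^2-4k_4).
\end{gather*}
Hence the image is $R_D[(XYm)^{-1}]$.
\end{proof}

Taking $\sigma$-invariants completes the proof of Theorem A.

\section{The minimal nilpotent centralizer in $E_8$}

\subsection{Reduction to $E_7$}
We have $\fg_e=\fs\oplus V\oplus\C e$. Here $\fs$ has type $E_7$, $V$ is its $56$-dimensional module, and $V\oplus\C e$ is a Heisenberg algebra. In this section $\fh$ is a Cartan subalgebra of $\fs$ and $W$ is its Weyl group. Let $\varpi\in\fh\cong\fh^*$ be the highest weight of $V$. The roots vanishing on $\varpi$ form a system of type $E_6$.

For homogeneous $F\in\C[\fs]^\fs=\C[\fh]^W$, let $\nu(F)$ be the order of vanishing of $F|_\fh$ at $\varpi$. Write points of $\fg_e^*$ as $(\xi,v,e)$, and let $\mu:V\to\fs$ be the quadratic moment map. We normalize $\mu$ so that the coordinates of $e\xi+\mu(v)$ Poisson commute with $V$.

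\begin{lemma}\label{heis}
The map $F\mapsto F(e\xi+\mu(v))$ induces an isomorphism
\[\C[e^{\pm1}]\otimes\C[\fh]^W\cong I(\fg_e)[e^{-1}].\]
Under it, $I(\fg_e)$ is spanned by the elements $e^{-k}F$ with $F$ homogeneous and $k\le\nu(F)$.
\end{lemma}
\begin{proof}
Where $e\ne0$, the Heisenberg group moves $v$ to $0$ and preserves $e$ and $e\xi+\mu(v)$. This gives the first statement.

The algebra $I(\fg_e)$ is graded by degree, and also by the weight in which $\xi,v,e$ have weights $0,1,2$. If $\deg F=d$, then $e^{-k}F(e\xi+\mu(v))$ has degree $2d-k$ and weight $2d-2k$. So it suffices to decide when one such term is a polynomial. This happens exactly when $F$ vanishes to order at least $k$ at every point $\mu(v)$.

Let $v_\pm$ be the highest and lowest weight vectors. Under $E_6$ we have $V=1+27+27^*+1$, and the two middle summands lie in $\fs\cdot(v_++v_-)$. So the conjugates of the plane $\langle v_+,v_-\rangle$ are dense in $V$. Since $2\varpi$ is not a root, $\mu(av_++bv_-)$ is a fixed nonzero multiple of $ab\,\varpi$. The condition is therefore that $F$ vanish to order at least $k$ at $\varpi\in\fs$.

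The centralizer $\fl$ of $\varpi$ is transversal to its orbit, so this order can be computed on $\fl$. The Taylor components of $F|_\fl$ at $\varpi$ are $\fl$-invariant, so they are determined by their restrictions to $\fh$. Hence the order equals $\nu(F)$.
\end{proof}

\subsection{The family of curves}
Identify $\V=V_3\oplus V_4$ with the family of curves $x^3+p(u)x+q(u)=0$. Its coordinate ring has two gradings, both preserved by taking $U$-invariants:
\[\deg_7p_j=4j,\quad\deg_7q_j=4j+2,\qquad\deg_6p_j=3j-1,\quad\deg_6q_j=3j .\]
The subspace $\Sigma=\{p_0=1,\ p_1=0\}$, graded by $\deg_7$, is the base of the semiuniversal deformation of the $E_7$ singularity $x^3+xu^3$. The subspace $\{p_0=0,\ q_0=1,\ q_1=0\}$, graded by $\deg_6$, is the base for the $E_6$ singularity $x^3+u^4$.

We use the theorem of Brieskorn and Slodowy \cite{Br,Sl}. For a simple singularity of type $A$, $D$ or $E$, this base is isomorphic, as a graded variety, to the quotient of a Cartan subalgebra of that type by its Weyl group. The singular points of the fibre over $h$ have the types of the irreducible components of $\{\alpha:\alpha(h)=0\}$. In particular, we may identify $\C[\Sigma]$ with $\C[\fh]^W$.

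Translation and the $\deg_6$-scaling give $\{p_0\ne0\}\cong U\times\C^*\times\Sigma$. So each $F\in\C[\Sigma]$ extends uniquely to a $U$-invariant function $\tilde F$ on $\{p_0\neq0\}$ with $\deg_6\tilde F=0$, and
\begin{equation}\label{loc}
\Cov(3,4)[p_0^{-1}]\cong\C[p_0^{\pm1}]\otimes\C[\fh]^W .
\end{equation}

\begin{lemma}\label{disc}
There is a bihomogeneous $\delta\in\Cov(3,4)$ with $\delta|_\Sigma=\prod_{\alpha>0}\alpha^2$ and $\deg_6\delta\ge72$.
\end{lemma}
\begin{proof}
The equations saying that a given point is singular can be solved for $p_3,q_3,q_4$. So the singular curves form an irreducible subset of $\V$. By the theorem above, its closure is a hypersurface meeting $\{p_0\ne0\}$. Its irreducible equation $\delta$ is $U$-invariant, bihomogeneous and not divisible by $p_0$. By the product decomposition of $\{p_0\ne0\}$, the restriction $\delta|_\Sigma$ is irreducible. So it is a multiple of $\prod_{\alpha>0}\alpha^2$.

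The restriction of $\delta$ to $p_0=0$ is nonzero. By invariance and homogeneity, so is its restriction to the $E_6$ base. This restriction vanishes on the singular curves, so it is divisible by the discriminant of $E_6$, which has degree $72$.
\end{proof}

Put $c=(p_1,p_2,p_3,q_2,q_3,q_4)$. These coordinates have $\deg_6$ equal to $2,5,8,6,9,12$, with sum $42$. Write $t\cdot c$ for the corresponding scaling. The subspace $\{p_0=1,\ q_1=0\}$ has coordinates $(q_0,c)$. Let $\kappa$ be its map to $\Sigma$ given by translating $u$. This map is \'etale where $q_0\ne0$, since translation changes $q_1$ at the rate $4q_0$.

\begin{proposition}\label{val}
For homogeneous $F\in\C[\fh]^W$, the polynomial $F(\kappa(q_0,t\cdot c))$ has order $\nu(F)$ in $t$.
\end{proposition}

The estimate in the proof is the one that computes the log canonical threshold of a hyperplane arrangement, compare \cite{M}.

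\begin{proof}
Let $\Omega$ be an algebraic closure of $\C(q_0,c)$. Since $\fh\to\Sigma$ is finite, $\kappa(q_0,t\cdot c)$ lifts to a point $h(t)$ of $\fh$ with coordinates in $\Omega[[t^{1/n}]]$ for some $n$. The curve at $t=0$ is $x^3+xu^3+q_0u^4=0$, which has an $E_6$ singularity. So after applying an element of $W$, we may assume that $h(0)$ is a nonzero multiple of $\varpi$.

Write $\ord\beta$ for the $t$-order of $\beta(h(t))$. It is positive for the roots of $E_6$ and zero for the other roots. Put $O=\sum_{\alpha>0}\ord\alpha$. We have
\[\delta(\kappa(q_0,t\cdot c))=t^{\deg_6\delta}\,\delta|_{p_0=t,\,q_1=0},\]
so Lemma \ref{disc} gives
\begin{equation}\label{e1}O\ge36 .\end{equation}

Choose roots $\beta_1,\dots,\beta_6$ of $E_6$ successively, each of largest order outside the span of the previous ones. Their orders satisfy $o_1\ge\dots\ge o_6>o_7:=0$. A root in the span of $\beta_1,\dots,\beta_i$ but not of $\beta_1,\dots,\beta_{i-1}$ has order exactly $o_i$. Let $n_i$ be the number of positive roots in the span of $\beta_1,\dots,\beta_i$. Then $n_6=36$. For $i=1,\dots,5$, a simply laced system of rank $i$ has at most $1,3,6,12,20$ positive roots respectively, so $n_i<6i$. Therefore
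\begin{equation}\label{e2}
O=\sum_{i=1}^6n_i(o_i-o_{i+1})\le6\sum_{i=1}^6o_i,
\end{equation}
with equality only if $o_1=\dots=o_6$.

Add a linear form $\beta_0$ with $\beta_0(\varpi)\ne0$. Let $J$ be the Jacobian determinant of $\beta_0(h(t)),\dots,\beta_6(h(t))$ with respect to $(q_0,c)$. These derivations act on coefficients, so they do not lower the $t$-order. The Jacobian of $\fh\to\Sigma$ is a multiple of $\prod_{\alpha>0}\alpha$, and $\kappa$ is \'etale at $t=0$. The chain rule gives
\begin{equation}\label{e3}
\sum_{i=1}^6o_i\le\ord J=42-O .
\end{equation}
By \eqref{e1}--\eqref{e3}, $36\le O\le6(42-O)\le36$. So equality holds throughout. Hence $o_1=\dots=o_6=1$ and $\ord J=6$.

The coefficient of $t^6$ in $J$ is the Jacobian of the leading coefficients of the seven series $\beta_i(h(t))$. These leading coefficients are therefore algebraically independent. It follows that the order of $F(h(t))$ is the lowest degree in $\beta_1,\dots,\beta_6$ of a monomial of $F$. As $F$ is homogeneous, this is $\nu(F)$.
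\end{proof}

\begin{proof}[Proof of Theorem B]
By \eqref{loc} and the two gradings, $\Cov(3,4)$ is spanned by those functions $p_0^{-k}\tilde F$, with $F$ homogeneous, that have no pole along $p_0=0$. Where $q_0\neq0$, the equation $q_1=0$ is a slice for $U$, so the pole can be tested on this slice. At $p_0=t$, $q_1=0$, homogeneity gives
\[p_0^{-k}\tilde F=t^{-k}F(\kappa(q_0,t\cdot c)).\]
By Proposition \ref{val}, there is no pole exactly when $k\le\nu(F)$. Lemma \ref{heis} now shows that
\[p_0^{-k}\tilde F\longmapsto e^{-k}F(e\xi+\mu(v))\]
is an isomorphism $\Cov(3,4)\to I(\fg_e)$.

The Heisenberg parabolic is $\C h\oplus\fg_e$ with $[h,e]=2e$, and its derived algebra is $\fg_e$. Its semicentre consists of the $\fg_e$-invariants in $S(\fg_e)[h]$. Since $\operatorname{ad}e=-2e\,\partial/\partial h$ on this algebra, the semicentre is $I(\fg_e)$.

Finally, $\Cov(3,4)\cong\C[V_1\oplus V_3\oplus V_4]^{SL_2}$, and this algebra is minimally generated by $63$ elements \cite{BP}.
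\end{proof}

\section{The null cones}

In each of the five cases, let $\V$ be the relevant sum of spaces of binary forms, and let $\iota:\C[\V]^U\to S(\fq)$ be the embedding constructed above. It is graded, and the coordinates on $\V$ have positive degrees (Section \ref{gens}).

Let $f_0$ and $g_0$ be the leading coefficients $p_0$ and $q_0$, or $a_0$ and $c_0$ in the case of $\Cov(1,1,2)$. Their images are coprime, and we claim that they generate a radical ideal.

For a contraction, they belong to a system of basic invariants of $\C[\fp]^K$. By Section \ref{pairs}, this system is a regular sequence with reduced quotient. A non-negatively graded ring is reduced if its quotient by a homogeneous non-zero-divisor of positive degree is reduced, so the claim follows.

For $\fg_e$, we have $\iota(p_0)=e$, and modulo $e$ the element $\iota(q_0)$ is a nonzero quartic invariant of $V$. This quartic is irreducible, because $V$ has no invariants of degree $1$, $2$ or $3$.

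\begin{lemma}\label{lift}
The map $\iota$ extends to a graded homomorphism $\C[\V]\to S(\fq)$.
\end{lemma}
\begin{proof}
Let $\partial$ be the derivation generating $U$. Rescale the next coefficients of the two forms so that $\partial f_1=f_0$, $\partial g_1=g_0$ and $\partial g_2=g_1$. The invariant $j=f_1g_0-f_0g_1$ satisfies
\[j^2=f_0^2(g_1^2-2g_0g_2)+g_0(f_1^2g_0-2f_0f_1g_1+2f_0^2g_2),\]
and both brackets are invariant. Since the ideal $(\iota f_0,\iota g_0)$ is radical,
\[\iota j=f'\,\iota g_0-\iota f_0\,g'\]
for some homogeneous $f',g'\in S(\fq)$.

The ring $\C[\V][f_0^{-1}]$ is a polynomial ring in $f_1$ over $\C[\V]^U[f_0^{-1}]$. So $f_1\mapsto f'$ extends $\iota$ to a map $\C[\V]\to S(\fq)[(\iota f_0)^{-1}]$, which sends $g_1$ to $g'$. In the same way, $g_1\mapsto g'$ gives a map to $S(\fq)[(\iota g_0)^{-1}]$, which sends $f_1$ to $f'$. The two maps agree. As $\iota f_0$ and $\iota g_0$ are coprime, they take values in $S(\fq)$.
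\end{proof}

\begin{proof}[Proof of Theorem C]
Every monomial of a $U$-invariant of positive degree contains a coordinate of non-negative weight. There are $4$ such coordinates on $V_2\oplus V_3$, $4$ on $V_1\oplus V_1\oplus V_2$, and $5$ on $V_3\oplus V_4$. Take their images under Lemma \ref{lift}, together with the $\omega_d$ when these occur. We obtain $\operatorname{rk}\fg-2$ homogeneous polynomials of positive degree for a contraction, and $5$ for $\fg_e$. Their common zero set lies in the null cone, which gives the bounds. On the other hand, $I(\fq)$ has Krull dimension $\operatorname{rk}\fg$ in all five cases.
\end{proof}

\section{Appendix: root data and generators}

\subsection{Restricted roots}\label{data}
The following data are read from the Satake diagrams \cite[Chapter X, Table VI]{H1}, with Bourbaki's numbering. The last column gives $(\fl',\fl'\cap\fk)$ for the simple restricted roots.
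\begin{center}\small
\begin{tabular}{c||c|c|l}
$(\fg,\fk)$&Type&Black nodes&White nodes\\ \hline\hline
$(E_6,F_4)$&$A_2$&$2,3,4,5$&$1,6$: $(\so_{10},\so_9)$\\ \hline
$(E_7,E_6\oplus\C)$&$C_3$&$2,3,4,5$&$1,6$: $(\so_{10},\so_9)$;\ \ $7$: $(\fsl_2,\gl_1)$\\ \hline
$(E_8,E_7\oplus\fsl_2)$&$F_4$&$2,3,4,5$&$1,6$: $(\so_{10},\so_9)$;\ \ $7,8$: $(\fsl_2,\gl_1)$\\ \hline
$(E_6,\so_{10}\oplus\C)$&$BC_2$&$3,4,5$&$1\sim6$: $(\fsl_6,\gl_5)$;\ \ $2$: $(\so_8,\so_7)$
\end{tabular}
\end{center}
In the first three rows, nodes $1$ and $6$ are attached to different ends of the black $D_4$. In types $C_3$ and $F_4$ the short roots have multiplicity $8$ and the long roots have multiplicity $1$.

\subsection{Generators}\label{gens}
Bidegrees are written as (degree in $\fp$, degree in $\fk$), and $(\cdot,\cdot)_k$ is the $k$-th transvectant. The lists of generators are classical \cite{GY}.

For the first three pairs let $\ell=\deg y_i=1,2,4$ respectively. By \eqref{cubic}, $p_j$ has bidegree $((2+j)\ell,2j)$ and $q_j$ has bidegree $((3+j)\ell,2j)$. Put $h=(q,q)_2$ and $\tau=(q,h)_1$. Apart from the $\omega_d$, the generators are:
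\begin{center}\small
\begin{tabular}{c|c||c|c||c|c}
$p$&$(2\ell,0)$&$h$&$(8\ell,4)$&$(p,\tau)_2$&$(16\ell,10)$\\
$q$&$(3\ell,0)$&$(p^2,q)_3$&$(10\ell,6)$&$(h,h)_2$&$(18\ell,12)$\\
$(p,q)_1$&$(6\ell,2)$&$(p,h)_1$&$(11\ell,6)$&$(p^3,q^2)_6$&$(18\ell,12)$\\
$(p,p)_2$&$(6\ell,4)$&$\tau$&$(12\ell,6)$&$(p^2,\tau)_3$&$(19\ell,12)$\\
$(p,q)_2$&$(7\ell,4)$&$(p,h)_2$&$(12\ell,8)$&$(p^3,q\tau)_6$&$(27\ell,18)$
\end{tabular}
\end{center}

For $(E_6,\so_{10}\oplus\C)$, formula \eqref{quartic} gives $a_j,b_j,c_j$ the bidegrees $(2+2j,2j)$, $(4+2j,1+2j)$ and $(4+2j,2j)$. The generators are:
\begin{center}\small
\begin{tabular}{c|c||c|c||c|c}
$a$&$(2,0)$&$(a,b)_1$&$(8,3)$&$(c,ab)_2$&$(14,5)$\\
$c$&$(4,0)$&$(c,b)_1$&$(10,3)$&$(c,b^2)_2$&$(16,6)$\\
$b$&$(4,1)$&$(c,c)_2$&$(12,4)$&&\\
$(c,a)_1$&$(8,2)$&$(c,a^2)_2$&$(12,4)$&&
\end{tabular}
\end{center}

For $\fg_e$, the degree in $S(\fg_e)$ is $2\deg_7-\deg_6$. So $p_j$ has degree $1+5j$ and $q_j$ has degree $4+5j$. For example, $p$, $q$, $(p,q)_1$, $(p,p)_2$ and $(p,q)_2$ give invariants of degrees $1,4,10,12,15$.

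\end{document}
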